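# Optimal fidelity for the preparation of an atomic condensate by pulse sequences in optical lattices of arbitrary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be prepared by switching an optical lattice of fixed depth on and off. The lattice may be any potential formed by finitely many plane waves, in any dimension, periodic or quasiperiodic. We prove that pulse sequences approximate every unitary operation with the symmetry of the lattice if and only if the lattice is non-separable. For a condensate at rest in such a lattice, the optimal fidelity equals the weight of the target in the fully symmetric subspace. If the lattice moves at a generic constant velocity, the optimal fidelity is one for every target. We also solve the separable case. For example, the optimal fidelity of the symmetric $d$-band state is $1/2$ in a square lattice and $4/9$ in a cubic lattice.

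## I. INTRODUCTION

Excited bands give atoms in optical lattices an orbital degree of freedom. Much of the resulting physics needs two or three dimensions, and its study begins with loading a Bose-Einstein condensate (BEC) into a chosen orbital state.

Zhai *et al.* [1] showed that a few on/off pulses of the lattice itself can do this. With numerically optimized durations, they prepared $d$-band states and $s$-$d$ superpositions in a one-dimensional (1D) lattice with fidelities of 97%–99.5%. They expected the scheme to carry over to higher dimensions. It was later applied to square, triangular and three-dimensional lattices [2]. Numerical optimization of the laser phases has also been developed for 1D [3] and triangular [4] lattices. Such searches find good sequences for particular targets, but they do not determine the best possible fidelity.

The closest rigorous results fall into three groups.

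(i) The spectral criterion of Ref. [5] covers the even states of the sinusoidal 1D lattice, so that special case of our result is not new. Exact controllability on a circle has recently been obtained with several control potentials [6].

(ii) On a torus of dimension $\nu$, all states can be approximated in arbitrarily short time with $2\nu$ independent, unbounded controls [7]. This builds on Ref. [8], where a non-orthogonality condition on the wave vectors, like the one used below, already appears.

(iii) A single control suffices for generic potentials [9]. Genericity excludes the symmetries and resonances of the lattices used in experiments.

In this paper we solve the problem for one on/off switch and every lattice formed by finitely many plane waves. We show that symmetry and separability are the only obstructions, and we find exactly what each of them allows. To our knowledge, no such classification has been given for higher-dimensional lattices or for optical quasicrystals [10].

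We borrow two tools. Commutators of frequency-resolved couplings come from the Lie-Galerkin method [11], and time reversal by recurrence is used as in Ref. [12]. The new steps are a commutator that isolates one transition among infinitely many resonant ones, and a proof that the lattice has no hidden symmetry.

Section II states the theorem, and Sec. III derives the optimal fidelities from it. In Sec. IV we prove the theorem from three lemmas, whose proofs are in the appendices. Section V summarizes the results and their limits.

## II. PULSE SEQUENCES AND REACHABLE OPERATIONS

We set $\hbar=2m=1$. As in the preparation scheme of Ref. [1], we neglect interactions and the trap. Up to a constant, which we drop, the lattice potential is

$$
V(x)=\sum_{G\in\Sigma}v_G\,e^{iG\cdot x},\qquad v_{-G}=v_G^*\neq0 . \tag{1}
$$

Here $\Sigma=-\Sigma$ is a finite set of nonzero vectors. We assume that it spans $E=\mathbb R^\nu$, since motion perpendicular to $\Sigma$ is free. Let $L$ be the group of integer combinations of $\Sigma$. The lattice is periodic if $L$ is discrete, and quasiperiodic otherwise.

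We use the Hilbert space $\ell^2(E)$, with one orthonormal basis vector $|k\rangle$ for each plane wave. Thus

$$
H_0|k\rangle=|k|^2|k\rangle,\qquad V=\sum_G v_GT_G,\qquad T_G|k\rangle=|k+G\rangle .
$$

Each subspace $\ell^2(q+L)$ is invariant. For a periodic lattice it is the space of all Bloch states with quasi-momentum $q$. A pulse sequence has the propagator

$$
\prod_{l=1}^{N_C}e^{-i\tau_l'H_0}\,e^{-i\tau_l(H_0+V)},\qquad \tau_l,\tau_l'\ge0 . \tag{2}
$$

We call a unitary operator *reachable* if it is a strong limit of such propagators. This means that on any finite set of states one sequence approximates it to any prescribed accuracy.

**Separability.** We call $V$ *separable* if $\Sigma$ splits into two nonempty, mutually orthogonal subsets. Every $V$ is a sum $V_1+\dots+V_r$ of non-separable components on mutually orthogonal subspaces $E_i$, and $\ell^2(E)=\bigotimes_i\ell^2(E_i)$. Every 1D lattice is non-separable.

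**Symmetry.** A *congruence* from $V$ to a lattice $V'$ is a linear isometry $B$ with $B\Sigma=\Sigma'$ and

$$
v'_{BG}=\chi_B(G)\,v_G\qquad(G\in\Sigma) \tag{3}
$$

for some homomorphism $\chi_B:L\to U(1)$. For periodic lattices, this says that the two potentials agree after a rotation or reflection and a translation. Extend $\chi_B$ to a character of the additive group $E$, which is possible because $U(1)$ is divisible. The unitary $J|k\rangle=\chi_B(k)|Bk\rangle$ then intertwines the pulse propagators of the two lattices.

The congruences of $V$ with itself form a finite group $K$, the point group. They obey $\chi_{R'R}(D)=\chi_{R'}(RD)\chi_R(D)$. We call a bounded operator $X$ *symmetric* if $\langle a|X|b\rangle=0$ for $a-b\notin L$, and otherwise

$$
\langle Ra|X|Rb\rangle=\chi_R(a-b)\,\langle a|X|b\rangle\qquad(R\in K). \tag{4}
$$

For a periodic lattice, these are the operators that commute with the space group. They form a von Neumann algebra $\mathcal M$. It contains $V$ and the spectral projectors $P_\epsilon$ of $H_0$, and hence every reachable operator.

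**Theorem.**

*(a) If $V$ is non-separable, every unitary in $\mathcal M$ is reachable.*

*(b) Let finitely many non-separable, pairwise non-congruent lattices be driven by the same pulse sequence. Then any unitaries $U_i\in\mathcal M_i$ are reachable simultaneously.*

*(c) If $V=V_1+\dots+V_r$ is separable, every pulse propagator has the form $U_1\otimes\dots\otimes U_r$, with $U_i\in\mathcal M_i$ and $U_j=JU_iJ^\dagger$ for congruent components. Every such product of unitaries is reachable.*

The theorem holds at every nonzero lattice depth, and it makes no non-resonance assumption.

## III. OPTIMAL FIDELITIES IN DIFFERENT LATTICES

Let the BEC start in $|q\rangle$, and let $\Psi\in\ell^2(q+L)$ be a normalized target. We define $F_{\rm opt}$ as the supremum of $|\langle\Psi|U|q\rangle|^2$ over all propagators (2). We assume that

$$
R\in K,\quad Rq-q\in L\quad\Longrightarrow\quad Rq=q . \tag{5}
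$$

This holds for $q=0$. In a periodic lattice it holds throughout the interior of the first Brillouin zone. Let $Q_q$ project onto the states in $\ell^2(q+L)$ that satisfy

$$
\psi(Ra)=\chi_R(a-q)\,\psi(a)\quad\text{for all }R\in K\text{ with }Rq=q . \tag{6}
$$

**Corollary.** *For a non-separable lattice,*

$$
F_{\rm opt}=\|Q_q\Psi\|^2 . \tag{7}
$$

*Proof.* Equation (4) with $b=q$ shows that every prepared state obeys Eq. (6). This gives the upper bound.

Conversely, let $\psi\ne|q\rangle$ be a normalized state obeying Eq. (6), with its phase chosen so that $\langle q|\psi\rangle$ is real. Normalize $|q\rangle-\psi$ to obtain $w$, and set

$$
w_R=\sum_a\chi_R(a-q)\,w(a)\,|Ra\rangle .
$$

By Eq. (6), $w_R$ depends only on $Rq$. By Eq. (5), different points $Rq$ lie in different cosets of $L$. Hence $1-2\sum_{Rq}|w_R\rangle\langle w_R|$ is a symmetric unitary, and it maps $|q\rangle$ to $\psi$. It is reachable by part (a). ∎

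The construction of this unitary does not use non-separability. If $V$ is separable, $V|0\rangle$ obeys Eq. (6) and is entangled between the components. Pulses produce only product states from $|0\rangle$, so the corresponding symmetric unitary is not reachable. Thus **all symmetric unitaries are reachable if and only if the lattice is non-separable.**

*Non-separable lattices at rest.* The triangular and honeycomb lattices have wave vectors at $120^\circ$. The eightfold quasicrystal has wave vectors at $45^\circ$. All three are non-separable. Every fully symmetric state therefore has $F_{\rm opt}=1$, however high its bands. Every state orthogonal to the symmetric subspace has $F_{\rm opt}=0$.

*Moving lattices.* As proposed in Ref. [1] for 1D, let the pulsed lattice move at a constant velocity $u$. In its frame the BEC has $q=-u/2$. For $u$ outside a countable union of proper affine subspaces, only $R=1$ satisfies $Rq-q\in L$, and so $Q_q=1$. Stopping the lattice after the last pulse turns $|q+D\rangle$ into $|D\rangle$ in the frame of the stopped lattice, up to a common phase. In a non-separable lattice, every state of zero quasi-momentum can therefore be approximated, including chiral orbital states. The velocity can be arbitrarily small.

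*Square and cubic lattices.* Let $V$ be a sum of identical 1D potentials $V_0\cos^2(\pi x_i/a)$, switched together. Let $|s\rangle$ and $|d\rangle$ be the 1D Bloch states at $q=0$. By part (c) and the corollary, the states that can be approximated are exactly $\varphi\otimes\dots\otimes\varphi$ with $\varphi$ even. Put $z=|\langle d|\varphi\rangle|^2$. The symmetric $d$-band states then have

$$
\frac{|s,d\rangle+|d,s\rangle}{\sqrt2}:\qquad F_{\rm opt}=\max_z\,2z(1-z)=\frac12, \tag{8}
$$

$$
\frac{|d,s,s\rangle+|s,d,s\rangle+|s,s,d\rangle}{\sqrt3}:\qquad F_{\rm opt}=\max_z\,3z(1-z)^2=\frac49 . \tag{9}
$$

Both targets have the full symmetry of the lattice, so these limits come from separability alone. Similarly, $|d,s\rangle$ has $F_{\rm opt}=1/4$. This value becomes one when the two depths differ, since the components are then non-congruent.

*Weak interference terms.* Add $\eta\cos(2\pi x_1/a)\cos(2\pi x_2/a)$ to the square lattice. It becomes non-separable, and the optimal fidelity of the target in Eq. (8) jumps to one for every $\eta\neq0$. Duhamel's formula gives $\sqrt F\le1/\sqrt2+|\eta|\sum_l\tau_l$. The required time therefore diverges as $\eta\to0$, and no time bound can hold uniformly over all non-separable lattices.

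*Several depths.* The lattices $\lambda V$ with different $\lambda>0$ are non-congruent. For non-separable $V$, part (b) shows that one sequence can serve any finite set of depths, with a separate symmetric target for each.

## IV. DERIVATION OF THE REACHABLE OPERATIONS

Part (a) is a special case of part (b). Part (c) follows by applying (b) to one component from each congruence class and taking tensor products. It remains to prove (b).

We work on $\bigoplus_i\ell^2(E_i)$. The first lattice is chosen to have the largest dimension and, among those, the largest number of wave vectors. The symbols $E,\Sigma,L,K,\mathcal M$ now refer to it. Its operators are extended by zero to the other lattices.

For $a-b\in L$, define the symmetrized transition

$$
e(a,b)=\sum_{R\in K}\chi_R(a-b)\,|Ra\rangle\langle Rb|\in\mathcal M . \tag{10}
$$

It satisfies $e(a,b)^\dagger=e(b,a)$. We call $b$ *free* if no $R\ne1$ fixes it. In that case $\Pi_b=e(b,b)$ is a finite-rank projector, and

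$$
e(a,b)\,e(b,c)=e(a,c),\qquad X\Pi_b=\sum_a\langle a|X|b\rangle\,e(a,b)\quad(X\in\mathcal M). \tag{11}
$$

The truncation of $X\in\mathcal M$ to a finite $K$-invariant set of momenta equals $|K|^{-1}\sum_{a,b}\langle a|X|b\rangle e(a,b)$, summed over that set. These truncations and their adjoints converge strongly to $X$ and $X^\dagger$.

On every lattice, the part of the potential that changes the kinetic energy by $\omega$ is

$$
W_\omega|k\rangle=\sum_{G:\;2k\cdot G+|G|^2=\omega}v_G\,|k+G\rangle . \tag{12}
$$

Let $\mathfrak h$ be the set of bounded self-adjoint $A$ for which $e^{itA}$ is reachable for all real $t$. Put $\mathfrak g=\mathfrak h+i\mathfrak h$.

**Lemma 1.** *The set $\mathfrak g$ is a complex Lie algebra containing every $W_\omega$. It is closed under adjoints, and under limits of bounded nets that converge strongly together with their adjoints.*

**Lemma 2.** *There is a nonzero $S\in L$ such that, for every $k$ outside finitely many affine hyperplanes, $e(k+S,k)$ is a linear combination of nested commutators of the $W_\omega$.*

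**Lemma 3.** *For a non-separable lattice, $V$ and the projectors $P_\epsilon$ generate $\mathcal M$ as a von Neumann algebra.*

Lemma 2 is where non-separability enters. Physically, a recoil $G'$ shifts the resonance of the transition $G$ by $2G\cdot G'$, and this shift vanishes between orthogonal directions.

*Step 1: a ladder of transitions.* Fix a coset of $L$. In it, choose points $b_j=b_0+jS$, $j\ge0$, with the following properties:

- each $b_j$ is free and avoids the hyperplanes of Lemma 2;
- $|b_j+G|\ne|b_j|$ for all $G\in\Sigma$;
- $|b_j|$ increases strictly with $j$.

The first two conditions exclude finitely many hyperplanes, which cannot cover the coset. A line through an allowed point meets each of them at most once. A sufficiently distant part of that line therefore gives the $b_j$.

Write $e_{ij}=e(b_i,b_j)$ and $\Pi_j=e_{jj}$. Lemmas 1 and 2 give $e_{j+1,j}\in\mathfrak g$. Adjoints and commutators then give $e_{ij}\in\mathfrak g$ for $i\ne j$, and $\Pi_i-\Pi_j\in\mathfrak g$. Letting $j\to\infty$ gives $\Pi_i\in\mathfrak g$. Hence $\mathfrak g$ is preserved by the map

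$$
\Phi_j(X)=(1-\Pi_j)X\Pi_j=\tfrac12\big([[X,\Pi_j],\Pi_j]+[X,\Pi_j]\big). \tag{13}
$$

*Step 2: products from commutators.* Fix $i$ and a product $A=W_{\omega_s}\cdots W_{\omega_1}$, with $s\geq0$. Choose $j$ so that $|b_j|>|b_i|+s\max_G|G|$.

Suppose that $Y=W_{\omega_{l-1}}\cdots W_{\omega_1}e_{ij}\in\mathfrak g$ for some $l\le s$. We have $\Pi_jW_{\omega_l}Y=0$ by the choice of $j$. We also have $\Pi_jW_{\omega_l}\Pi_j=0$, because no step from $b_j$ conserves the kinetic energy. Thus

$$
\Phi_j([W_{\omega_l},Y])=W_{\omega_l}Y\in\mathfrak g .
$$

Induction gives $Ae_{ij}\in\mathfrak g$, and then

$$
\Phi_i([Ae_{ij},e_{ji}])=(1-\Pi_i)A\Pi_i\in\mathfrak g . \tag{14}
$$

*Step 3: all symmetric operators.* The span of the operators $A\Pi_i$ contains $\Pi_i$, and is invariant under left multiplication by $V$ and by each $P_\epsilon$. By Lemma 3 and von Neumann's density theorem, it is strongly dense in $\mathcal M\Pi_i$. It is also dense in norm, since $\Pi_i$ has finite rank.

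Equation (14) therefore gives $e(a,b_i)\in\mathfrak g$ for every $a$ in the coset with $|a|\ne|b_i|$. For any $a,a'$ in the coset and all large $i$,

$$
[e(a,b_i),e(b_i,a')]=e(a,a')-e(b_i,a')\,e(a,b_i)\in\mathfrak g .
$$

The last product is uniformly bounded and is supported on the range of $\Pi_i$. It and its adjoint tend strongly to zero as $i\to\infty$, so $e(a,a')\in\mathfrak g$. The coset was arbitrary, and the truncations give $\mathcal M\subset\mathfrak g$.

*Step 4: the other lattices.* The part of $W_\omega$ acting on the first lattice lies in $\mathcal M$, so we can subtract it within $\mathfrak g$. Repeating the argument on the remaining lattices gives $\bigoplus_i\mathcal M_i\subset\mathfrak g$. Every unitary in this algebra is $e^{iA}$ for some self-adjoint $A$ in the algebra, and is therefore reachable. ∎

## V. CONCLUSION

We have found the optimal fidelity of the pulse method of Ref. [1] for lattices of arbitrary geometry. In a non-separable lattice, one switch gives every operation allowed by symmetry, and a generic constant velocity makes every target accessible. In a separable lattice, the switch gives exactly the product operations of part (c). Equations (8) and (9) are limits that no optimization of the durations can exceed.

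These results are suprema over all sequences. We have not obtained upper bounds on the duration or the number of pulses, and we do not claim that the optimum can always be approached within the collisional lifetime. The approximation is simultaneous on any finite set of states and quasi-momenta. Uniform control over a whole Brillouin zone is not addressed.

## APPENDIX A: THE RESONANT PARTS OF THE POTENTIAL

Here we prove Lemma 1. Reachable operators are closed under products and under strong limits that are unitary.

We first recall the recurrence argument. Suppose that $A$ has a complete orthonormal set of eigenvectors and that $e^{-itA}$ is reachable for $t\ge0$. For any finite set of eigenvalues, Dirichlet's approximation theorem gives arbitrarily large $\tau$ for which all their phases $e^{-i\tau\epsilon}$ are close to one. Hence $e^{itA}$ is a strong limit of operators $e^{-i(\tau-t)A}$, and is reachable. In particular, $e^{itH_0}$ is reachable for all real $t$.

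Let $\mathfrak c$ be the set of bounded self-adjoint $A$ such that $e^{-itA}$ is reachable for $t\ge0$. By the Lie product formula, $\mathfrak c$ is a convex cone. It is closed under bounded strong limits and under conjugation by $e^{isH_0}$. The group commutator formula shows that the real vector space $\mathfrak h=\mathfrak c\cap(-\mathfrak c)$ is closed under $i[\cdot,\cdot]$. This proves the closure properties of $\mathfrak g$.

Trotter's formula holds when the sum of two self-adjoint operators is essentially self-adjoint on their common domain (Ref. [13], Theorem VIII.31). Applied to $-H_0$ and $H_0+V$, it gives

$$
\big(e^{itH_0/n}e^{-it(H_0+V)/n}\big)^n\to e^{-itV}.
$$

Thus $V\in\mathfrak c$. For $\omega\neq0$ we have the strong limit

$$
\frac1T\int_0^T[1+\cos(\omega s+\phi)]\,e^{isH_0}Ve^{-isH_0}\,ds\;\longrightarrow\;W_0+\tfrac12\big(e^{-i\phi}W_\omega+e^{i\phi}W_\omega^\dagger\big). \tag{A1}
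$$

It can be checked on each plane wave, and the operators are uniformly bounded. The weight is nonnegative, so the limit lies in $\mathfrak c$. Constant weight gives $W_0\in\mathfrak c$.

It suffices to show that $W_0$ has a complete set of eigenvectors. Recurrence then gives $-W_0\in\mathfrak c$, and varying $\phi$ in Eq. (A1) gives $W_\omega\in\mathfrak g$.

On each lattice, join $k$ to $k+G$ when $|k+G|=|k|$. We claim that there are numbers $M_w$ such that any self-avoiding path whose steps span at most $w$ dimensions has fewer than $M_w$ steps. Take $M_0=1$, and consider a path whose steps span a space $E'$ of dimension $w$.

By induction, every stretch of $M_{w-1}$ consecutive steps spans $E'$. The equal-length conditions along the stretch determine the $E'$ component of its starting point from its list of steps. The perpendicular component is constant along the path. Different stretches therefore have different lists, and we may take $M_w=M_{w-1}+|\Sigma|^{M_{w-1}}$.

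All connected components of the graph are thus finite. So $W_0$ is a direct sum of finite Hermitian matrices. ∎

## APPENDIX B: ISOLATION OF A SINGLE TRANSITION

Here we prove Lemma 2. A *walk* is a finite sequence $\gamma=(G_1,\dots,G_n)$ in $\Sigma$. Its partial sums are $S_j$, with $S_0=0$, and it is *closed* if $S_n=0$. Define

$$
\omega_j=|k+S_j|^2-|k+S_{j-1}|^2,\qquad
C_\gamma(k)=[W_{\omega_n},[\dots,[W_{\omega_2},W_{\omega_1}]\dots]] . \tag{B1}
$$

### 1. Choice of the walks

Let $\mathcal B$ be the finite set of linear bijections $B:E\to E_i$, for any $i$, with $B\Sigma=\Sigma_i$. Put

$$
\rho_B(\gamma)=\prod_j v^{(i)}_{BG_j}/v_{G_j}.
$$

Suppose that $B$ is an isometry and that $\rho_B=1$ on all closed walks. Then $\rho_B$ defines a homomorphism on $L$. It has unit modulus because $\rho_B(-G)=\rho_B(G)^*$. So $B$ is a congruence, which forces $i=1$, $B\in K$ and $\rho_B=\chi_B$. For each other isometry $B\in\mathcal B$, fix a closed walk $\ell_B$ with $\rho_B(\ell_B)\ne1$.

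Let $\beta_0$ be the concatenation of the closed walks $(G,H,-H,-G)$ over all $G,H\in\Sigma$. Let $\beta$ be $\beta_0$ followed by any subset of the $\ell_B$, in a fixed order. There are finitely many such $\beta$. Let $n_*$ bound their lengths, let $g$ bound the lengths of all wave vectors, and put $c_*=(2n_*+1)g^2$.

We next construct a walk $\alpha$, with sum $S$, such that

$$
S_{j-1}\cdot G_j>0\quad(j\ge2),\qquad |BS\cdot BG|>2c_*\quad(B\in\mathcal B,\ G\in\Sigma). \tag{B2}
$$

By non-separability, any proper subspace spanned by a nonempty subset of $\Sigma$ is non-orthogonal to some wave vector outside it. We can therefore choose a basis $G^{(1)},\dots,G^{(\nu)}$ in $\Sigma$ in which each vector after the first is non-orthogonal to an earlier one. Consider the conditions

$$
n_1>0,\qquad n_l\sum_{h<l}n_h\,G^{(h)}\cdot G^{(l)}>0\quad(2\le l\le\nu).
$$

They define an open cone. It is nonempty, because each sum is a nonzero linear form in the earlier coordinates, and $n_l$ can be given its sign.

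Put $S=\sum_l n_lG^{(l)}$. Choose a rational point of the cone at which all the nonzero linear forms $BS\cdot BG$ do not vanish. Scale it to a sufficiently large integer point. Let $\alpha$ consist of $|n_l|$ steps $\operatorname{sgn}(n_l)G^{(l)}$ for $l=1,\dots,\nu$ in turn. Then Eq. (B2) holds.

From now on, $\gamma$ is $\alpha$ followed by $\beta$.

### 2. Evaluation of the commutator

Expand $C_\gamma(k)$ in plane-wave matrix units. Each term belongs to one lattice $i$ and uses wave vectors $G_j'\in\Sigma_i$. After $j$ operators it is a multiple of $|x_j\rangle\langle y_j|$. Set $x_0=y_0=k'$, the initial momentum of the first transition.

The first step counts as a left step. Each later operator multiplies from the left or from the right:

$$
\begin{aligned}
\text{left:}\quad&x_j=x_{j-1}+G_j',&&y_j=y_{j-1},&&\omega_j=2x_{j-1}\cdot G_j'+|G_j'|^2,\\
\text{right:}\quad&y_j=y_{j-1}-G_j',&&x_j=x_{j-1},&&\omega_j=2y_{j-1}\cdot G_j'-|G_j'|^2 .
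\end{aligned} \tag{B3}
$$

There are finitely many choices of $i$, of the $G_j'$, and of the left/right labels. For each choice, the resonance conditions have the form

$$
k'\cdot G_j'=k\cdot G_j+c_j\qquad(j=1,\dots,n),
$$

with constants $c_j$. The set of $k$ for which a solution $k'$ exists is empty or an affine subspace. We exclude all proper subspaces that arise. They lie in finitely many hyperplanes.

Every remaining term has equations that are solvable for all $k$. Hence there is a linear map $A:E\to E_i$ with $Ak\cdot G_j'=k\cdot G_j$, that is, $A^{\mathsf T}G_j'=G_j$. The $G_j$ span $E$ and $\dim E_i\le\dim E$, so $A^{\mathsf T}$ is bijective. Call its inverse $B$.

The walk contains every element of $\Sigma$, so $B\Sigma\subset\Sigma_i$. Maximality of $|\Sigma|$ gives $B\in\mathcal B$. Thus

$$
G_j'=BG_j,\qquad x_j-y_j=BS_j .
$$

Let $x,y$ be the momenta at the end of $\alpha$.

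*All steps of $\beta$ are left steps.* For a step $G$ in $\beta$, the frequency $\omega_j$ is within $c_*$ of $2(k+S)\cdot G$. It is within $c_*$ of $2x\cdot BG$ for a left step, and of $2y\cdot BG$ for a right step. If the same $G$ occurred with both labels, we would have $|BS\cdot BG|\le2c_*$, contrary to Eq. (B2).

Now $\beta_0$ contains two consecutive steps $G,G$, for which Eq. (B1) gives $\omega_{j+1}-\omega_j=2|G|^2>0$. Two right steps would give $-2|BG|^2<0$. So every occurrence of $G$ in $\beta$ is a left step.

*The map $B$ is an isometry, and $y=Bk$.* Summing the frequencies along $\beta_0$ gives

$$
2x\cdot BD+|BD|^2=2(k+S)\cdot D+|D|^2
$$

for all $D=G$ and $D=G+H$ with $G,H\in\Sigma$. Adding the equations for $D$ and $-D$ gives $|BD|=|D|$. By polarization, $B$ is an isometry. Subtracting them gives $x=B(k+S)$, and so $y=Bk$.

*All steps of $\alpha$ are left steps.* We proceed backwards from the end of $\alpha$. Suppose that $y_j=Bk$ and that step $j\ge2$ is a right step. Equation (B3) then gives $\omega_j=2k\cdot G_j+|G_j|^2$. Comparison with Eq. (B1) forces $S_{j-1}\cdot G_j=0$, contrary to Eq. (B2). So the step is a left step, and $y_{j-1}=Bk$.

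Conversely, each isometry in $\mathcal B$ gives one such term, with a plus sign. We conclude that

$$
\frac{C_\gamma(k)}{\prod_jv_{G_j}}=\sum_{B\in\mathcal B\ \text{isometric}}\rho_B(\gamma)\,|B(k+S)\rangle\langle Bk| . \tag{B4}
$$

### 3. Removal of the unwanted terms

The exclusions above can be made for all choices of $\beta$ at once. Linear combinations of Eq. (B4) over these choices give the term $B$ the weight

$$
\rho_B(\alpha\beta_0)\prod_{B'}\big[\rho_B(\ell_{B'})-\rho_{B'}(\ell_{B'})\big],
$$

where $B'$ runs over the isometries in $\mathcal B$ outside $K$. The weight vanishes for $B\notin K$. For $B\in K$ it equals $\chi_B(S)$ times the nonzero constant $\prod_{B'}[1-\rho_{B'}(\ell_{B'})]$. Dividing by this constant gives $e(k+S,k)$. ∎

## APPENDIX C: ABSENCE OF HIDDEN SYMMETRIES

Here we prove Lemma 3. Let $\mathcal N\subset\mathcal M$ be the von Neumann algebra generated by $V$ and the $P_\epsilon$. It contains $W_\omega=\sum_\epsilon P_{\epsilon+\omega}VP_\epsilon$. Below, "generic" means outside finitely many affine hyperplanes.

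Lemma 2 gives $\Pi_k=e(k+S,k)^\dagger e(k+S,k)\in\mathcal N$ for generic $k$. For generic $k$ the lengths $|k+G|$ are all different, so Eq. (11) gives

$$
P_{|k+G|^2}V\Pi_k=v_G\,e(k+G,k)\in\mathcal N .
$$

Taking products, we find that for each fixed $D\in L$,

$$
e(k+D,k)\in\mathcal N\quad\text{for generic }k . \tag{C1}
$$

The exceptional hyperplanes depend on $D$, and we must show that they hide no further conserved quantity.

Let $f=\sum_Df_DT_D$ be a finite sum that belongs to $\mathcal M$. By Eqs. (11) and (C1), $f\Pi_k\in\mathcal N$ for generic $k$. Let $Z$ be any bounded operator commuting with $\mathcal N$, and put $Y=[Z,f]$. Then $Y|k\rangle=0$ for generic $k$. Moreover, $Y$ commutes with $V$, since both $Z$ and $f$ do.

Write the exceptional hyperplanes as $\xi_l\cdot k=c_l$, for $l=1,\dots,h$. Let $p$ denote multiplication by $\prod_l(\xi_l\cdot k-c_l)$. If $\psi$ is in the range of $Y^\dagger$, so is every $V^n\psi$. These vectors are supported on the hyperplanes, and so $pV^n\psi=0$ for all $n\ge0$.

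The operators

$$
\Lambda_l=[\xi_l\cdot k,V]=\sum_G(\xi_l\cdot G)\,v_GT_G
$$

commute with $V$ and with each other. By Leibniz's rule, the $h$-fold commutator of $p$ with $V$ equals $h!\,\Lambda_1\cdots\Lambda_h$. This is an identity of finite-difference operators, valid on arbitrary functions of $k$. Every term $V^{h-n}pV^n$ of the commutator annihilates $\psi$, so

$$
\Lambda_1\cdots\Lambda_h\,\psi=0 .
$$

Each $\Lambda_l$ is nonzero, because $\Sigma$ spans $E$. Since $L$ is a finitely generated free abelian group, Fourier transformation identifies each $\ell^2(q+L)$ with the square-integrable functions on a torus. There $\Lambda_l$ multiplies by a nonzero trigonometric polynomial, whose zero set has measure zero. Thus $\Lambda_l$ is injective, $\psi=0$ and $Y=0$. The bicommutant theorem gives $f\in\mathcal N$.

Finally, take any $a,a'$ with $a-a'\in L$. Choose a free $b\in a+L$ with $\Pi_b\in\mathcal N$ such that

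$$
(R^{\mathsf T}b-b)\cdot(a-b)\ne0,\qquad (R^{\mathsf T}b-b)\cdot(a'-b)\ne0\qquad(R\in K,\ R\ne1). \tag{C2}
$$

These are nonzero polynomials in $b$, with quadratic part $\tfrac12|R^{\mathsf T}b-b|^2$. Such a $b$ exists because no nonzero polynomial vanishes on all of $a+L$.

Put $D=a-b$ and $f=\sum_R\chi_R(D)T_{RD}$. This operator is symmetric, so it lies in $\mathcal N$. Equation (C2) says that $|b+RD|\ne|a|$ for $R\neq1$. Hence

$$
P_{|a|^2}\,f\,\Pi_b=e(a,b)\in\mathcal N .
$$

The same holds for $a'$, so $e(a,a')=e(a,b)e(a',b)^\dagger\in\mathcal N$. These operators span a strongly dense subspace of $\mathcal M$, and therefore $\mathcal N=\mathcal M$. ∎
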